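\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claim}[1]
{\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
{\normalfont\par\addvspace{\medskipamount}}

\def\arA{\mathbf A}\def\arB{\mathbf B}\def\arC{\mathbf C}\def\arD{\mathbf D}
\def\arE{\mathbf E}\def\arF{\mathbf F}\def\arH{\mathbf H}\def\arI{\mathbf I}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}\def\cR{\mathcal R}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\Mod{\operatorname{Mod}}

\begin{document}

\title[Homomorphisms from Artin groups of type E]
{Homomorphisms from Artin groups of type $\arE$\\
to braid groups and mapping class groups}
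\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every homomorphism from an Artin group of type
$\arE_6$, $\arE_7$ or $\arE_8$ to a braid group, on any number of strands,
has cyclic image. In particular, these groups do not embed in braid groups.

More generally, consider a compact oriented surface with non-empty boundary
and any number of marked points, which may be permuted.
We show that its mapping class group contains a non-cyclic image of $A(\arE_n)$
if and only if the genus is at least $\lfloor n/2\rfloor$,
the genus of the Milnor fiber of the curve singularity $\arE_n$.
We also show that $A(\arE_n)$ embeds in an Artin group of finite type only when
the Coxeter graph of that group contains $\arE_n$.

\medskip\noindent
\emph{Key words:} Artin group, braid group, mapping class group,
periodic element, canonical reduction system\\
\emph{MSC:} 20F36, 57K20
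\end{abstract}

\maketitle

\section{Introduction}

Let $M=(m_{ij})$ be a Coxeter matrix of size $n$.
Its \emph{Artin group} $A(M)$ has generators $s_1,\ldots,s_n$ and one relation
$$
\underbrace{s_is_js_i\cdots}_{m_{ij}}=\underbrace{s_js_is_j\cdots}_{m_{ij}}
$$
for each pair $i\ne j$ with $m_{ij}<\infty$.
Making the generators involutions gives the \emph{Coxeter group} $W(M)$,
and $M$ has \emph{finite type} when this group is finite.
We are concerned with the types $\arE_n$ for $n=6,7,8$.
The Coxeter graph of $\arE_n$ is spanned by $s_1,\ldots,s_n$ in the graph below.
Joined vertices have $m_{ij}=3$ and the other pairs have $m_{ij}=2$.
$$
\xymatrix@R=1em{
s_1\ar@{-}[r] & s_2\ar@{-}[r] & s_3\ar@{-}[r]\ar@{-}[d] & s_4\ar@{-}[r]
 & s_5\ar@{-}[r] & s_7\ar@{-}[r] & s_8\\
 & & s_6
}
$$

Our question is whether $A(\arE_n)$ can be represented by braids.
We first fix terminology and recall what is known.

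\begin{definition}
A homomorphism is \emph{cyclic} if its image is a cyclic group.
Let $F$ be a compact connected oriented surface, and $Q$ a finite set of interior points.
The \emph{mapping class group} $\Mod(F,Q)$ consists of the isotopy classes of
orientation-preserving homeomorphisms which fix $\partial F$ pointwise and preserve $Q$ as a set.
We write $\widehat F$ for the closed surface obtained by collapsing each boundary circle to a point.
When $F$ is a disk and $|Q|=m$, the group $\Mod(F,Q)$ is the braid group $B_m$.
\end{definition}

Many Artin groups are subgroups of braid groups.
This holds for the types $\arA$, $\arB$, $\tilde\arA$ and $\tilde\arC$
(see~\cite{LL08} and the references there),
for the dihedral types~\cite{Cri99},
and for all right-angled Artin groups~\cite{KK15}.
B.~Perron and J.-P.~Vannier~\cite{PV96} embedded $A(\arD_n)$ in a mapping class group
by sending the generators to Dehn twists.
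B.~Wajnryb~\cite{Waj99} proved that $A(\arE_n)$ has no embedding of this form.
His theorem leaves open whether $A(\arE_n)$ embeds in some other way
in a mapping class group, or even in a braid group.

Most results on arbitrary homomorphisms restrict the marked points of the target.
V.~Lin~\cite{Lin04} showed that homomorphisms $B_n\to B_m$ are cyclic for $n\ge5$ and $m<n$,
and L.~Chen, K.~Kordek and D.~Margalit~\cite{CKM19} classified them for $m\le 2n$.
F.~Castel~\cite{Cas16} classified the homomorphisms from $B_n$, $n\ge 6$,
to mapping class groups of genus at most $n/2$ which permute no marked points.
Castel and L.~Paris~\cite{CP23} classified the homomorphisms $A(\arD_n)\to B_n$ for $n\ge5$.
A recent preprint of R.~De Pool, P.~Huxford, D.~Minahan and J.~Schillewaert~\cite{DHMS26},
which we quote from memory and do not use,
treats the homomorphisms $B_n\to B_m$ with irreducible image for $n\ge 5$ and all $m$.

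\medskip

We impose neither a bound on the number of strands nor irreducibility.

\begin{theorem}\label{thm:braid}
For $n=6,7,8$ and every $m$, each homomorphism $A(\arE_n)\to B_m$ is cyclic.
In particular, $A(\arE_n)$ is not isomorphic to a subgroup of a braid group.
\end{theorem}

This is the case of the disk in our main theorem.

\begin{theorem}\label{thm:main}
Let $n=6,7,8$, let $F$ have non-empty boundary,
and let $\varphi:A(\arE_n)\to\Mod(F,Q)$ be a homomorphism.
If the induced representation on $H_1(\widehat F;\Z/2)$ has abelian image,
then $\varphi$ is cyclic.
\end{theorem}

The difficulty lies in the permutations of $Q$.
They cannot be removed by passing to a subgroup of finite index,
because the pure Artin group of type $\arE_n$ maps onto the pure braid group on $n$ strands.

Our approach comes from the work of E.-K.~Lee and S.-J.~Lee~\cite{LL08}
on conjugacy in the centralizer of a periodic braid.
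They cut a braid of the centralizer along the outermost curves of its canonical reduction system
and argue by induction on the pieces.
What makes their argument work is that a non-central periodic braid is a rotation,
so that it moves all of these curves with at most one exception.
We apply this principle to the Garside elements of the subgraphs $\arA_5$ and $\arD_5$ of $\arE_6$.
After a correction, each of them acts periodically on a suitable piece
(Proposition~\ref{prop:rotation}).
The first shows that the centralizer of a generator fixes the largest curves attached to that generator.
The second then fixes two such curves and moves a third, which a rotation cannot do.

Several other ingredients are borrowed.
The use of a perfect commutator subgroup goes back to E.~Gorin and Lin~\cite{GL69}.
The reduction systems of the images of generators are studied in~\cite{Cas16,CKM19}.
Symmetric families of commuting generators, and their quotients in the commutator subgroup,
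are used by Kordek and Margalit~\cite{KM22}.

\medskip

Together with a recent result on finite quotients (Theorem~\ref{thm:quot}),
Theorem~\ref{thm:main} gives two sharp statements.

\begin{corollary}\label{cor:genus}
Let $n=6,7,8$, and let $F$ have genus $g$ and non-empty boundary.
For every $Q$, there is a non-cyclic homomorphism $A(\arE_n)\to\Mod(F,Q)$
if and only if $g\ge\lfloor n/2\rfloor$.
\end{corollary}

For empty $Q$, this can be deduced from~\cite{Cas16}.

\begin{corollary}\label{cor:artin}
For $n=6,7,8$ and $M$ of finite type, the following are equivalent.
\begin{itemize}
\item[(i)] $A(\arE_n)$ embeds in $A(M)$.
\item[(ii)] There is a non-cyclic homomorphism $A(\arE_n)\to A(M)$.
\item[(iii)] The Coxeter graph of $M$ has a component $\arE_k$ with $k\ge n$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:braid} can also be read as a statement about polynomials.
The space $X$ of regular orbits of $W(\arE_n)$ in $\mathbb C^n$
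has fundamental group $A(\arE_n)$~\cite{Bri71}.
Hence a monic polynomial with continuous coefficients on $X$,
and with no multiple root at any point, has cyclic monodromy.
For example, the $27$-sheeted cover of $X$ given by $W(\arD_5)\subset W(\arE_6)$
carries no continuous complex function that is injective on every fiber.

\medskip

Let us finally compare with the other finite types.
Besides the embeddings recalled above, there are surjections
$A(\arD_n)\to B_n$ and $A(\arF_4)\to B_3$,
and the braids $\sigma_3\sigma_5$, $\sigma_2\sigma_4$, $\sigma_1\sigma_5$ in $B_6$
satisfy the relations of $A(\arH_3)$.
So $\arH_4$ is the only irreducible finite type for which we do not know
whether a non-cyclic homomorphism to a braid group exists.
We also do not decide whether $A(\arE_n)$ embeds in a mapping class group of large genus.

\section{Preliminaries}

This section collects the facts on mapping classes and on $A(\arE_6)$ that are needed later.
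General references for the former are~\cite{FM12,Iva92}.

\subsection{Curves and pieces}

Let $\Sigma$ be a closed connected oriented surface, $P\subset\Sigma$ a finite set, and $*\in P$.

\begin{definition}
Let $K(\Sigma,P,*)$ be the subgroup of $\Mod(\Sigma,P)$ formed by the classes
which fix $*$ and act trivially on $H_1(\Sigma;\Z)$.
\end{definition}

This group is trivial when $\chi(\Sigma\setminus P)\ge0$.
We therefore assume $\chi(\Sigma\setminus P)<0$,
and give $\Sigma\setminus P$ a complete hyperbolic metric of finite area.
A \emph{curve} is a simple closed geodesic.
Mapping classes act on curves through isotopy classes.
Two curves \emph{cross} if they are distinct and meet.
A \emph{curve system} $\cC$ is a possibly empty set of disjoint curves,
and its \emph{pieces} are the components of its complement in $\Sigma\setminus P$.
The \emph{outer piece} is the one with the puncture $*$.

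Adding a point at each end of a piece $Y$ gives a closed surface $\widehat Y$
with a finite set $P_Y$ of marked points.
An end of $Y$ \emph{faces} $*$ if it abuts the component of $\Sigma\setminus Y$ containing $*$.
Every piece has such an end.

A class $f$ preserving $\cC$ and $Y$ induces a class $f_Y\in\Mod(\widehat Y,P_Y)$.
If $f_Y=1$, then $f$ fixes every curve in the closure of $Y$,
and induces the identity on every piece $Y'\subset Y$ of a larger curve system.
If $f$ induces the identity on all the pieces of $\cC$,
it lies in the abelian group generated by the Dehn twists along $\cC$.

\begin{lemma}\label{lem:homology}
Let $f\in K(\Sigma,P,*)$ preserve a curve system $\cC$.
\begin{itemize}
\item[(i)] If $f$ preserves a piece $Y$, then $f_Y$ acts trivially on $H_1(\widehat Y;\Z)$
and fixes each end facing $*$.
\item[(ii)] The class $f$ fixes each non-separating curve of $\cC$.
\end{itemize}
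\end{lemma}

\begin{proof}
(i) Every class in $H_1(\widehat Y;\Z)$ is represented by a cycle in $Y$.
For two such cycles $a$ and $b$, the intersection number $(f(a)-a)\cdot b$
can be computed in $\Sigma$, where it vanishes.
The first assertion follows because the intersection form of $\widehat Y$ is non-degenerate.

Since $f$ fixes $*$, it permutes the ends facing $*$.
Take loops around two distinct such ends, with the boundary orientation.
Some closed path leaves $Y$ through the first end and returns through the second.
Its intersection numbers with the two loops are $1$ and $-1$.
So the loops are not homologous in $\Sigma$, and $f$ cannot send one to the other.

(ii) Orient the curves in the $f$-orbit of a non-separating curve so that they are homologous.
Their common class is non-zero, so $f$ respects these orientations.
No one of the curves separates $\Sigma$, but any two of them do.
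Hence their dual graph is a coherently oriented cycle.
The class $f$ rotates this cycle and fixes the vertex of the outer piece, so it fixes every edge.
\end{proof}

\begin{definition}
The \emph{inside} $D(c)$ of a separating curve $c$ is the component of $\Sigma\setminus c$
which does not contain $*$. The \emph{size} of $c$ is $-\chi(D(c)\setminus P)$.
\end{definition}

The insides of two disjoint separating curves are disjoint or nested.
In the nested case, the inner curve has strictly smaller size.

\subsection{Periodic mapping classes}

A class is \emph{periodic} if it has finite order.
Every finite subgroup of $\Mod(\Sigma,P)$ is realized by a group of isometries
of some hyperbolic metric on $\Sigma\setminus P$~\cite{Ker83}.
These isometries extend to homeomorphisms of $\Sigma$.

\begin{lemma}\label{lem:periodic}
Let $f\in\Mod(\Sigma,P)$ be periodic.
\begin{itemize}
\item[(i)] If $f$ acts trivially on $H_1(\Sigma;\Z)$
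and its realization has at least three fixed points in $\Sigma$, then $f=1$.
\item[(ii)] Suppose that $f$ and $h\in\Mod(\Sigma,P)$ fix $*$.
If $hfh^{-1}$ commutes with $f$, then $hfh^{-1}=f$.
\item[(iii)] If $f$ preserves a curve system and induces the identity on one of its pieces, then $f=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $f\ne1$, its fixed points are isolated and have index one.
By the Lefschetz formula, their number is $\chi(\Sigma)\le2$.

(ii) The two classes generate a finite group, whose realization acts faithfully by rotations about $*$.
They have the same rotation angle there, because $h$ fixes $*$ and preserves orientation.

(iii) The realization preserves the corresponding piece for its own metric.
On that piece it has finite order and is isotopic to the identity, so it is the identity.
An isometry which is the identity on an open set is trivial.
\end{proof}

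For the sphere, part (i) is the fact that a non-central periodic braid has at most one pure strand.

\subsection{Canonical reduction systems}

Each $f\in\Mod(\Sigma,P)$ has a \emph{canonical reduction system} $\cR(f)$~\cite{BLM83,Iva92}.
It is a curve system with the following properties.
\begin{itemize}
\item[(R1)] $\cR(hfh^{-1})=h\,\cR(f)$ for all $h\in\Mod(\Sigma,P)$.
\item[(R2)] No curve of $\cR(f)$ crosses a curve whose $f$-orbit is finite.
\item[(R3)] Some positive power of $f$ preserves each piece of $\cR(f)$,
and induces on it the identity or a pseudo-Anosov class.
\end{itemize}
If $f$ and $h$ commute, then $f$ permutes $\cR(h)$ by (R1),
and so $\cR(f)\cup\cR(h)$ is a curve system by (R2).
We also use two facts about a pseudo-Anosov class.
No curve has a finite orbit under it,
and the stabilizer of its pair of projective measured foliations is virtually cyclic~\cite{Iva92}.

\subsection{The commutator subgroup of $A(\arE_6)$}

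From now on, $A=A(\arE_6)$ and $S=\{s_1,\ldots,s_6\}$.
Let $\ell:A\to\Z$ send each generator to $1$, and put $G=\ker\ell=[A,A]$.
For $I\subset S$, let $A_I$ be the subgroup generated by $I$.
Its Garside element $\Delta_I$ is the positive lift of the longest element of its Coxeter group.
The square $\Delta_I^2$ is central in $A_I$.
For $I$ of type $\arA_k$ with $k\ge2$, of type $\arD_5$ or of type $\arE_6$,
conjugation by $\Delta_I$ induces the non-trivial symmetry of the graph~\cite{BS72}.
We put $\Delta=\Delta_S$, so that $\ell(\Delta^2)=72$.

\begin{definition}
Let $T$ be the conjugacy class of $A$ containing $S$.
An ordered pair of elements of $T$ is a \emph{commuting pair} if it is conjugate to $(s_1,s_3)$,
and an \emph{adjacent pair} if it is conjugate to $(s_1,s_2)$.
\end{definition}

\begin{lemma}\label{lem:G}
The following hold.
\begin{itemize}
\item[(i)] Two distinct elements of $S$, in either order,
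form an adjacent pair if they are joined in the Coxeter graph, and a commuting pair otherwise.
\item[(ii)] Under conjugation, $G$ is transitive on $T$ and on commuting pairs,
and it realizes every permutation of $\{s_1,s_3,s_5\}$.
\item[(iii)] Any two elements of $S$ are linked by a chain of commuting pairs in $S$.
The group $G$ is generated by the elements $st^{-1}$, where $(s,t)$ is a commuting pair in $S$.
\item[(iv)] The group $G$ is perfect.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In a braid group, all ordered pairs of neighboring standard generators are conjugate,
and so are all ordered pairs of distinct commuting ones.
Any two vertices lie on one of the paths $s_1s_2s_3s_4s_5$, $s_1s_2s_3s_6$ and $s_5s_4s_3s_6$.
Each of the last two paths shares a pair of each kind with the first.

(ii) These statements hold for $A$; the last one holds already in the braid group on $s_1,\ldots,s_5$.
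Multiplying a conjugating element on the right by a power of $s_1$ puts it in $G$
and does not change its effect on $s_1$, $s_3$ and $s_5$.

(iii) The generator $s_1$ commutes with $s_3,\ldots,s_6$, and $s_2$ commutes with $s_4$.
This gives the chains.
Let $H$ be the subgroup generated by the stated elements.
Multiplying along a chain shows that $u^es^{-e}\in H$ for all $u,s\in S$ and $e=\pm1$.
For a commuting pair $(s,t)$, conjugation by $u^e$ has the same effect on $st^{-1}$
as conjugation by $u^es^{-e}$. So $H$ is normal in $A$.
All the generators become equal in $A/H$, and hence $H=G$.

(iv) By (ii), the generators in (iii) have the same class $a$ in the abelianization of $G$.
The identity $s_1s_5^{-1}=(s_1s_3^{-1})(s_3s_5^{-1})$ gives $a=2a$, so $a=0$.
\end{proof}

By (iv), every homomorphism from $G$ to a residually solvable group is trivial.

\begin{lemma}\label{lem:cyclic}
For $n=6,7,8$, a homomorphism defined on $A(\arE_n)$ is cyclic if and only if it is trivial on $G$.
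\end{lemma}

\begin{proof}
A cyclic homomorphism kills commutators.
Conversely, suppose that $s_1,\ldots,s_6$ have the same image $x$.
The image of $s_7$ commutes with $x$ and satisfies the braid relation with $x$, so it equals $x$.
The same argument then applies to $s_8$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:braid} and the corollaries}

Here we assume Theorem~\ref{thm:main} and deduce the other results.
Theorem~\ref{thm:braid} is immediate, since $\widehat F$ is a sphere when $F$ is a disk.
The corollaries need the next theorem, which is used nowhere else.
Its proof is computer-assisted, and similar results were obtained independently in~\cite{HNRSV26}.

\begin{theorem}[F.~Gavazzi, I.~Haladjian and L.~Paris~\cite{GHP26}]\label{thm:quot}
For $n=6,7,8$, every finite non-abelian quotient of $A(\arE_n)$
has order at least that of $W(\arE_n)$ modulo its center.
\end{theorem}

These orders are $51840$, $1451520$ and $348364800$.

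\begin{proof}[Proof of Corollary~\ref{cor:genus}]
The action on $H_1(\widehat F;\Z/2)$ takes values in $\mathrm{Sp}_{2g}(\Z/2)$.
This group has order at most $720$ for $g\le2$, and order $1451520$ for $g=3$.
So for $g<\lfloor n/2\rfloor$ the image of $A(\arE_n)$ in it is abelian,
and Theorem~\ref{thm:main} applies.

Conversely, plumbing $n$ annuli according to the graph $\arE_n$ gives the Milnor fiber.
It has genus $\lfloor n/2\rfloor$, with one boundary circle for $n=6,8$ and two for $n=7$.
It embeds in $F\setminus Q$ whenever $g\ge\lfloor n/2\rfloor$.
The Dehn twists along the cores of the annuli satisfy the relations of $A(\arE_n)$,
and twists along curves meeting once do not commute.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:artin}]
Standard parabolic subgroups give (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is clear.
Suppose that (iii) fails, and let $\varphi:A(\arE_n)\to A(M)$ be a homomorphism.
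By Lemma~\ref{lem:cyclic} we must show that $\varphi(G)=1$,
and for this we may assume that the graph of $M$ is connected.

The groups of types $\arA$ and $\arB$ lie in braid groups, so Theorem~\ref{thm:braid} applies.
For type $\arD_k$, the surjection $A(\arD_k)\to B_k$ has free kernel~\cite{CP05}.
By Theorem~\ref{thm:braid}, this kernel contains the perfect group $\varphi(G)$, which is therefore trivial.

In the remaining cases, $W(M)$ is dihedral or is smaller than the bound in Theorem~\ref{thm:quot}.
So $\varphi(G)$ lies in the kernel of $A(M)\to W(M)$.
This kernel is residually nilpotent by a theorem of I.~Marin~\cite{Mar06}, and hence $\varphi(G)=1$.
\end{proof}

\section{Reduction systems of the generators}

In this section we attach curves to the elements of $T$ and determine how centralizers permute them.

\subsection{Discussions}

One would like to argue by induction, cutting the surface along an invariant curve system.
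For homomorphisms defined on $A$, this fails.
A cyclic action on the outer piece may still rotate $k$ inner pieces,
and then only the subgroup $\ell^{-1}(k\Z)$ acts on each of them.
We therefore prove a statement about $G$.

\begin{proposition}\label{prop:key}
Every homomorphism $G\to K(\Sigma,P,*)$ is trivial.
\end{proposition}

The price is that the generators and the Garside elements no longer act on the surface.
We will correct them by powers of $\Delta^2$ or of a generator.

Until the proof of Proposition~\ref{prop:key} is complete, we suppose that it is false.
We fix a non-trivial homomorphism
$$
\varphi:G\to K(\Sigma,P,*)
$$
for which $3\operatorname{genus}(\Sigma)+|P|$ is as small as possible.

\begin{lemma}\label{lem:irred}
The group $\varphi(G)$ preserves no non-empty curve system.
\end{lemma}

\begin{proof}
Suppose that it preserves $\cC\ne\emptyset$.
For each piece $Y$, the number $3\operatorname{genus}(\widehat Y)+|P_Y|$ is smaller than the minimum.
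If $\varphi(G)$ preserves $Y$ and fixes one of its ends,
then it acts trivially on $Y$, by Lemma~\ref{lem:homology}~(i) and minimality.
It then fixes all the ends of $Y$, so it preserves each neighboring piece and fixes an end of that piece.
Starting from the outer piece, we find that $\varphi(G)$ acts trivially on all the pieces.
Thus $\varphi(G)$ is abelian. It is also perfect, hence trivial, which is a contradiction.
\end{proof}

\subsection{The largest curves}

For $t\in T$, the element $t^{72}\Delta^{-2}$ lies in $G$. Put
$$
x_t=\varphi(t^{72}\Delta^{-2})\qquad\mbox{and}\qquad\cR_t=\cR(x_t).
$$
By (R1),
\begin{equation}\label{eq:equiv}
\varphi(\gamma)\,\cR_t=\cR_{\gamma t\gamma^{-1}}\qquad\mbox{for $\gamma\in G$.}
\end{equation}
If $t_1,\ldots,t_k\in T$ commute, then $\cR_{t_1}\cup\cdots\cup\cR_{t_k}$ is a curve system.
We denote its outer piece by $\Omega(t_1,\ldots,t_k)$.

\begin{lemma}\label{lem:outer}
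For each $t\in T$, every curve of $\cR_t$ is separating,
and $x_t$ induces a periodic class on $\Omega(t)$.
\end{lemma}

\begin{proof}
We start with an observation.
Suppose that subsystems $\cC_t\subset\cR_t$ satisfy the analogue of \eqref{eq:equiv},
and that $\cC_s=\cC_t$ for every commuting pair $(s,t)$.
By Lemma~\ref{lem:G}~(iii), the systems $\cC_s$ with $s\in S$ all coincide
and are preserved by $\varphi(G)$.
By Lemma~\ref{lem:irred}, all the $\cC_t$ are empty.

Let $(s,t)$ be a commuting pair, and choose $\gamma\in G$ exchanging $s$ and $t$.
Then $\varphi(\gamma)$ exchanges $\cR_s$ and $\cR_t$.
By Lemma~\ref{lem:homology}~(ii), it fixes each non-separating curve of their union.
So $\cR_s$ and $\cR_t$ have the same non-separating curves,
and the observation shows that there are none.

The classes $x_t$ are conjugate under $\varphi(G)$.
If the second assertion fails, each $x_t$ is therefore pseudo-Anosov on $\Omega(t)$.
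For a commuting pair $(s,t)$, the curves of $\cR_t$ have finite $x_s$-orbits and do not cross $\cR_s$,
so they miss $\Omega(s)$.
Hence $\Omega(s)\subset\Omega(t)$, and equality holds by symmetry.
The observation, applied to the boundary curves of $\Omega(t)$, shows that $\cR_t=\emptyset$.
Thus each $x_t$ is pseudo-Anosov.

Commuting pseudo-Anosov classes have the same pair of projective foliations.
So the classes $x_s$ with $s\in S$ share one pair,
and the generators $\varphi(st^{-1})$ of Lemma~\ref{lem:G}~(iii) preserve it.
Then $\varphi(G)$ is infinite and virtually cyclic.
Such a group maps onto $\Z$ or onto the infinite dihedral group, which is impossible for a perfect group.
\end{proof}

\begin{lemma}\label{lem:support}
For a commuting pair $(s,t)$, the class $\varphi(st^{-1})$ induces the identity on $\Omega(s,t)$.
\end{lemma}

\begin{proof}
We may assume that $(s,t)=(s_1,s_3)$.
For distinct $i,j\in\{1,3,5\}$, we have $\varphi(s_is_j^{-1})^{72}=x_{s_i}x_{s_j}^{-1}$.
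By Lemma~\ref{lem:outer}, the class $\varphi(s_is_j^{-1})$ is periodic on $\Omega(s_i,s_j)$,
and it induces a periodic class $f_{ij}$ on $\Omega(s_1,s_3,s_5)$.

The classes $f_{ij}$ commute. By Lemma~\ref{lem:G}~(ii), they are conjugate by classes fixing $*$.
So they are all equal by Lemma~\ref{lem:periodic}~(ii).
As $f_{15}=f_{13}f_{35}$, they are trivial.
Lemma~\ref{lem:periodic}~(iii), applied in $\Omega(s_1,s_3)$, finishes the proof.
\end{proof}

In particular $\cR_t\ne\emptyset$, since otherwise $\varphi$ would kill the generators of $G$.

\begin{definition}
Let $N$ be the largest size of a curve of $\cR_t$. By \eqref{eq:equiv}, it does not depend on $t\in T$.
Let $\cL_t$ be the set of curves of size $N$ in $\cR_t$.
\end{definition}

\begin{lemma}\label{lem:largest}
Let $(s,t)$ be a commuting pair, and $(s,u)$ an adjacent pair.
\begin{itemize}
\item[(i)] The class $\varphi(st^{-1})$ fixes every curve of $\cL_s\cup\cL_t$.
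\item[(ii)] The sets $\cL_s$ and $\cL_t$ are disjoint,
and the insides of their curves are pairwise disjoint disks.
The curves of $\cL_s$ are boundary curves of $\Omega(s)$, and those of $\cL_t$ lie in $\Omega(s)$.
\item[(iii)] For $c\in\cL_s$, either $\varphi(us^{-1})c=c$,
or some curve of $\cR_u$ crosses both $c$ and $\varphi(us^{-1})c$.
\end{itemize}
\end{lemma}

\begin{proof}
We repeatedly use that a curve of size $N$ cannot lie inside a curve of any system $\cR_v$, $v\in T$.

(i) The curves of $\cL_s\cup\cL_t$ are outermost in $\cR_s\cup\cR_t$.
So they are boundary curves of $\Omega(s,t)$, and Lemma~\ref{lem:support} applies.

(ii) We may assume that $(s,t)=(s_1,s_5)$. Suppose that $c\in\cL_{s_1}\cap\cL_{s_5}$.
Each $v\in S$ commutes with $s_1$ or with $s_5$, and $vs_1^{-1}=(vs_5^{-1})(s_5s_1^{-1})$.
By (i), every $\varphi(vs_1^{-1})$ fixes $c$.
These classes generate $\varphi(G)$, contrary to Lemma~\ref{lem:irred}.

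So $\cL_s\cap\cL_t=\emptyset$.
Distinct curves of equal size in a curve system have disjoint insides.
The curves of $\cL_s$ are outermost in $\cR_s$.
A curve of $\cL_t$ does not belong to $\cR_s$, does not cross it and is not inside one of its curves,
so it lies in $\Omega(s)$.
Finally, let $\gamma\in G$ exchange $s$ and $t$.
Then $\varphi(\gamma)$ moves $D(c)$ off itself for each $c\in\cL_s\cup\cL_t$.
As $\varphi(\gamma)$ acts trivially on homology, any two cycles in $D(c)$ have intersection number zero.
Thus $D(c)$ is a disk.

(iii) Since $(s,u)$ is conjugate to $(s_1,s_2)$,
some conjugate $v$ of $s_5$ forms a commuting pair with each of $s$ and $u$.
By (i), $\varphi(us^{-1})c=\varphi(uv^{-1})c$.
Suppose that $c$ crosses no boundary curve of $\Omega(u,v)$.
Then it lies in the closure of this piece, and it is fixed by Lemma~\ref{lem:support}.
Otherwise $c$ crosses a boundary curve $e$.
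We have $e\in\cR_u$, because $c$ does not cross $\cR_v$.
The class $\varphi(uv^{-1})$ fixes $e$, so $\varphi(uv^{-1})c$ also crosses $e$.
\end{proof}

\subsection{The centralizer of a generator}

Although only $G$ acts on the surface, all of $A$ acts on the largest curves
once we record the element of $T$ to which each belongs.

\begin{definition}
A \emph{labelled curve} is a pair $(t,c)$ with $t\in T$ and $c\in\cL_t$.
For $\alpha\in A$, put
$$
\alpha\cdot(t,c)=\bigl(\alpha t\alpha^{-1},\ \varphi(\alpha t^{-\ell(\alpha)})\,c\bigr).
$$
\end{definition}

This is a labelled curve by \eqref{eq:equiv}. The formula defines an action of $A$, because
$$
\beta(\alpha t\alpha^{-1})^{-\ell(\beta)}\cdot\alpha t^{-\ell(\alpha)}
=\beta\alpha\,t^{-\ell(\beta\alpha)}.
$$
On $G$ it agrees with the action given by $\varphi$.
Each $\alpha\in A$ induces a bijection $\cL_t\to\cL_{\alpha t\alpha^{-1}}$.
The element $t$ induces the identity of $\cL_t$.
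By Lemma~\ref{lem:largest}~(i), so does $s$ whenever $(s,t)$ is a commuting pair.

\begin{lemma}\label{lem:connected}
Let $s\in I\subset S$, and let $\cO$ be the $A_I$-orbit of a labelled curve $(s,c)$.
Any two distinct curves occurring in $\cO$ are joined by a sequence of curves
in $\bigcup_{t\in T\cap A_I}\cR_t$, each of which crosses the next.
\end{lemma}

\begin{proof}
It is enough to compare $\alpha\cdot(s,c)$ with $\alpha u\cdot(s,c)$ for $\alpha\in A_I$ and $u\in I$.
Write $\alpha\cdot(s,c)=(s',c')$ and $u'=\alpha u\alpha^{-1}$.
The curve of $\alpha u\cdot(s,c)=u'\cdot(s',c')$ is $\varphi(u'(s')^{-1})c'$.
It equals $c'$ if $u$ commutes with $s$.
Otherwise $(s',u')$ is an adjacent pair, and Lemma~\ref{lem:largest}~(iii) applies.
\end{proof}

\begin{lemma}\label{lem:cent}
There are permutations $\rho_s$ of $\cL_s$, for $s\in S$, with the following properties.
\begin{itemize}
\item[(i)] For every neighbor $u$ of $s$ in the Coxeter graph, $us^2u$ induces $\rho_s$.
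If one $\rho_s$ is the identity, then all are.
\item[(ii)] Every element of the centralizer of $s$ in $A$ induces a power of $\rho_s$.
\item[(iii)] Let $I=\{s_1,\ldots,s_5\}$.
On $\cL_{s_3}$, the elements $\Delta_I$ and $\Delta$ induce $\rho_{s_3}^2$ and $\rho_{s_3}^5$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For neighbors $s$ and $u$, the element $su$ conjugates $s$ to $u$.
Let $\tau_{su}:\cL_s\to\cL_u$ be the bijection it induces.
Then $us^2u$ induces $\rho_{su}=\tau_{us}\tau_{su}$ on $\cL_s$.

Let $a$ and $b$ be distinct neighbors of $s$, and put $w=sabs=sbas$.
Two standard expressions for the full twist on four strands give
$$
a^2b^2w^2=\Delta_{\{a,s,b\}}^2=a^2\,(sa^2s)\,b\,(sa^2s)\,b.
$$
Let both sides act on $\cL_a$, where $a$ and $b$ act trivially.
Since $w^2=(sa)(bs)(sb)(as)$, we get
$$
\tau_{sa}\,\rho_{sb}\,\tau_{as}=(\tau_{sa}\tau_{as})^2=\tau_{sa}\,\rho_{sa}\,\tau_{as}.
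$$
So $\rho_{su}$ does not depend on $u$, and we call it $\rho_s$.
The definition gives
\begin{equation}\label{eq:commute}
\tau_{su}\,\rho_s=\rho_u\,\tau_{su}.
\end{equation}
This proves the second assertion, as the Coxeter graph is connected.

(ii) We use the decomposition into elementary conjugators of Paris~\cite{Par97},
which is easy to recall in this case.
Let $\alpha\ne1$ be a positive element with $\alpha s=s'\alpha$, where $s,s'\in S$.
Let $u\in S$ be a right divisor of $\alpha$.
If $u$ commutes with $s$, which includes $u=s$, we split off the factor $u$ from the right.
Otherwise $\alpha s$ is right divisible by both $s$ and $u$, hence by $sus$~\cite{BS72}.
Then $\alpha$ is right divisible by $su$, and we split off this factor.
We repeat the procedure, with $u$ in place of $s$ in the second case.

This writes $\alpha$ as a product of factors of length one or two.
Those of length one act trivially.
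Those of length two act by the maps $\tau$ along a walk from $s$ to $s'$ in the Coxeter graph.
Suppose that $s'=s$. As the graph is a tree, the walk has even length $2k$
and can be reduced to a point by cancelling $k$ backtracks.
By \eqref{eq:commute}, $\alpha$ induces $\rho_s^k$.
Every element of the centralizer of $s$ is a positive one multiplied by a power of $\Delta^2$,
so (ii) follows.

(iii) Both elements commute with $s_3$.
For each of them, the above factorization is a reduced word $u_p\cdots u_1$
for the longest element of the corresponding Coxeter group.
The reflections $u_1\cdots u_{i-1}u_iu_{i-1}\cdots u_1$ list each reflection of that group once.
A factor of length one contributes a reflection which commutes with $s_3$.
A factor of length two contributes two reflections which do not.
So exactly $4k$ reflections fail to commute with $s_3$.
This number is $8$ in $W(\arA_5)$ and $20$ in $W(\arE_6)$, which gives $k=2$ and $k=5$.
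\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the minimal counterexample $\varphi$ of the previous section.
The plan is as follows.
An element with a power centralizing $A_I$ is made to act periodically on a single piece,
whose closure contains the relevant curves of an $A_I$-orbit.
The point $*$ accounts for one fixed point on this piece.
Two invariant disks would give two more, and force the action to be trivial.
The next proposition makes this precise, and we then apply it twice.

\begin{proposition}\label{prop:rotation}
Let $s\in I\subset S$, and let $\cO$ be the $A_I$-orbit of a labelled curve with label $s$.
Let $\cO'$ be the set of curves $c$ such that $(t,c)\in\cO$
for some $t\in I$ commuting with $s$, where $t=s$ is allowed.
Suppose that $\omega\in A$ commutes with $s$, and that a positive power of $\omega$ centralizes $A_I$.
Put $h=\varphi(\omega s^{-\ell(\omega)})$.

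If $h$ fixes two disjoint curves of $\cO'$ with disjoint insides, then it fixes every curve of $\cO'$.
\end{proposition}

\begin{proof}
Let $c_1$ and $c_2$ be the two fixed curves.
Choose a positive multiple $k$ of $72$ such that $\omega^k$ centralizes $A_I$.
Put $j=k\ell(\omega)/72$ and $y=\varphi(\omega^k\Delta^{-2j})$.
The classes $h$, $y$ and $x_s$ commute, and
\begin{equation}\label{eq:power}
h^k=y\,x_s^{-j}.
\end{equation}

\begin{claim}{Claim 1}
All the curves occurring in $\cO$ lie in one piece $Y$ of $\cR(y)$,
and a positive power of $y$ induces the identity on $Y$.
\end{claim}

For $t\in T\cap A_I$, the class $y$ commutes with $x_t$.
So the curves of $\cR_t$ have finite $y$-orbits, and they do not cross $\cR(y)$ by (R2).
If two curves with finite $y$-orbits cross each other, then neither belongs to $\cR(y)$, again by (R2).
They therefore lie in the same piece.
Since $c_1\ne c_2$, Lemma~\ref{lem:connected} puts all the curves of $\cO$ in one piece $Y$.
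This piece contains a curve with finite orbit, so no power of $y$ is pseudo-Anosov on it.
The claim follows from (R3).

\begin{claim}{Claim 2}
The set $Z=Y\cap\Omega(s)$ is a piece of $\cR(y)\cup\cR_s$.
Each curve of $\cO'$ lies in $Z$ or is a boundary curve of $Z$ with $Z$ outside it.
The class $h$ preserves $Z$, and $h_Z$ is periodic.
\end{claim}

The set $Z$ is obtained from $Y$ by removing, one at a time,
the closed insides of the outermost curves of $\cR_s$.
Each of these curves separates $\Sigma$ and does not cross $\cR(y)$.
If it lies in the current connected set, it cuts that set into exactly two components, one on each side.
Otherwise that set lies entirely on one side of it.
Hence $Z$ is connected or empty.
By Claim~1 and Lemma~\ref{lem:largest}~(ii), the curves of $\cO'$ are placed as stated.
In particular $Z$ is not empty, so it is a piece.

The class $h$ preserves $\cR(y)$ and $\Omega(s)$.
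It preserves $Y$ because it fixes $c_1$, and hence it preserves $Z$.
By Claim~1 and Lemma~\ref{lem:outer}, positive powers of $y$ and of $x_s$ induce the identity on $Z$.
So $h_Z$ is periodic by \eqref{eq:power}, and Claim~2 holds.

\medskip

Realize $h_Z$ by an isometry, and replace the curves in $Z$ by the geodesics of its metric.
We find three fixed points in $\widehat Z$.
If $c_i$ is a boundary curve of $Z$, the corresponding marked point is fixed.
If $c_i$ lies in $Z$, then $Z\cap D(c_i)$ fills in to a disk in $\widehat Z$,
because $D(c_i)$ is a disk by Lemma~\ref{lem:largest}~(ii).
The closure of this disk is invariant, so it contains a fixed point.
The two points so obtained are distinct, because the insides of $c_1$ and $c_2$ are disjoint.

By Lemma~\ref{lem:homology}~(i), an end of $Z$ facing $*$ is fixed as well.
It differs from the first two points, since $*$ lies outside $c_1$ and $c_2$.
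The same lemma shows that $h_Z$ acts trivially on $H_1(\widehat Z;\Z)$.
So $h_Z=1$ by Lemma~\ref{lem:periodic}~(i), and $h$ fixes every curve in the closure of $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We derive a contradiction from the existence of $\varphi$.

\begin{claim}{Claim}
For each $s\in S$, the centralizer of $s$ in $A$ acts trivially on $\cL_s$.
\end{claim}

By Lemma~\ref{lem:cent}~(i) and (ii), it is enough to show that $\rho=\rho_{s_3}$ is the identity.
Suppose that $\rho(c)\ne c$ for some $c\in\cL_{s_3}$.
We use Proposition~\ref{prop:rotation} with
$$
I=\{s_1,s_2,s_3,s_4,s_5\},\qquad s=s_3,\qquad\omega=\Delta_I^5\Delta^{-2},
$$
and with the $A_I$-orbit $\cO$ of $(s_3,c)$.
The element $\omega$ commutes with $s_3$ and conjugates $s_1$ to $s_5$,
and $\omega^2$ centralizes $A_I$.

By Lemma~\ref{lem:cent}~(iii), $h$ acts on $\cL_{s_3}$ as $\rho^{10}\rho^{-10}=1$.
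The curve $\rho(c)$ belongs to $\cO'$, because $\rho$ is induced by $s_2s_3^2s_2\in A_I$.
So $h$ fixes the two curves $c$ and $\rho(c)$ of $\cO'$, which have disjoint insides.
It therefore fixes all of $\cO'$.
Since $s_1$ is conjugate to $s_3$ in $A_I$, the set $\cO'$ contains a curve $c'\in\cL_{s_1}$.
By \eqref{eq:equiv}, $c'=hc'$ also belongs to $\cL_{s_5}$.
This contradicts Lemma~\ref{lem:largest}~(ii), and proves the claim.

\medskip

We now use Proposition~\ref{prop:rotation} with the subgraph of type $\arD_5$:
$$
I=\{s_1,s_2,s_3,s_4,s_6\},\qquad s=s_1,\qquad\omega=\Delta_I,
$$
and with the $A_I$-orbit $\cO$ of any curve labelled $s_1$.
The element $\Delta_I$ commutes with $s_1$, $s_2$ and $s_3$, and it exchanges $s_4$ and $s_6$.
Hence $\gamma=\Delta_Is_1^{-20}\in G$ commutes with $s_1$ and $s_3$, and conjugates $s_4$ to $s_6$.
Here $h=\varphi(\gamma)$.

The generators $s_3$ and $s_4$ commute with $s_1$ and are conjugate to it in $A_I$.
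So $\cO'$ contains curves $c_1\in\cL_{s_1}$, $c_3\in\cL_{s_3}$ and $c_4\in\cL_{s_4}$.
By the claim, $h$ fixes $c_1$ and $c_3$.
Their insides are disjoint by Lemma~\ref{lem:largest}~(ii), so $h$ also fixes $c_4$.
But $hc_4\in\cL_{s_6}$ by \eqref{eq:equiv}, whereas $\cL_{s_4}\cap\cL_{s_6}=\emptyset$.
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi:A(\arE_n)\to\Mod(F,Q)$ now be the homomorphism of the theorem.
Let $P\subset\widehat F$ consist of $Q$ and the collapsed boundary circles,
and let $*$ be one of the latter.
Collapsing gives a homomorphism $\kappa:\Mod(F,Q)\to\Mod(\widehat F,P)$ whose image fixes $*$.
Its kernel is generated by the boundary twists, so it is abelian.

By hypothesis, $G$ acts on $H_1(\widehat F;\Z)$ by matrices congruent to the identity modulo $2$.
Reduction modulo powers of $2$ shows that the group of such matrices is residually a finite $2$-group.
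Since $G$ is perfect, it acts trivially.
Thus $\kappa\varphi$ maps $G$ into $K(\widehat F,P,*)$,
and $\kappa\varphi(G)=1$ by Proposition~\ref{prop:key}.
The perfect group $\varphi(G)$ then lies in the abelian group $\ker\kappa$, so it is trivial.
By Lemma~\ref{lem:cyclic}, $\varphi$ is cyclic.
\end{proof}

\end{document}
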